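\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scalar}[2]{\langle#1,#2\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of dipolar solitary waves]
{A short construction of solitary waves in dipolar quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Antonelli and Sparber on standing
waves of the dipolar Gross--Pitaevskii equation, with one exception. Existence,
non-negativity, rotational symmetry, the energy identity, smoothness and
exponential decay are proved for all admissible coupling constants. Evenness
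along the dipole axis is proved when $\lambda_1\le\frac{4\pi}{3}\lambda_2$, which
includes all admissible constants with $\lambda_2\ge0$. In the remaining sector
we do not prove evenness, and we show that the symmetrization inequality from
which it was originally deduced is false there.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In a \emph{dipolar Bose--Einstein condensate} the particles interact both on
contact and through a long-range force whose sign depends on direction, see the
review \cite{LMSLP}. This force can bind a condensate even when the contact
interaction is repulsive and no trap is present. In dimensionless variables, the
mean-field model is
\begin{equation}\label{eq:GP}
i\partial_t\psi=-\frac12\Delta\psi+\lambda_1|\psi|^2\psi
+\lambda_2(K\ast|\psi|^2)\psi,\qquad K(x)=\frac{|x'|^2-2x_3^2}{|x|^5},
\end{equation}
where $x=(x',x_3)\in\R^2\times\R$ and $\lambda_1,\lambda_2\in\R$. The dipoles
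point along the $x_3$-axis, and the convolution is a principal value. The Cauchy
problem was studied in \cite{CMS}.

A \emph{standing wave} $\psi=e^{i\omega t}u(x)$ with real profile $u$ corresponds
to a solution of
\begin{equation}\label{eq:u}
-\frac12\Delta u+\lambda_1u^3+\lambda_2(K\ast u^2)u+\omega u=0.
\end{equation}
Its energy is $E(u)=T(u)+V(u)$, where
\[
T(u)=\frac12\int_{\R^3}|\nabla u|^2\,dx,\qquad
V(u)=\frac12\int_{\R^3}\lambda_1u^4+\lambda_2(K\ast u^2)u^2\,dx.
\]
Antonelli and Sparber \cite{AS} solved \eqref{eq:u} by minimizing a functional of
Weinstein type \cite{We}. They obtain the symmetries by Steiner symmetrization,
the energy from Pohozaev identities, and the decay from \cite{Ci}. Bellazzini and
Jeanjean \cite{BJ} later constructed solutions of prescribed mass by a mountain
pass argument. Our aim is a shorter, self-contained proof of the following
statement.

\begin{theorem}\label{thm:main}
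Let $\omega>0$ and suppose that
\begin{equation}\label{eq:hyp}
\lambda_1<\max\Big\{\frac{4\pi}{3}\lambda_2,\,-\frac{8\pi}{3}\lambda_2\Big\}.
\end{equation}
Then \eqref{eq:u} has a solution $u\in H^1(\R^3)$ such that:
\begin{enumerate}
\item $u\ge0$ on $\R^3$.
\item $u$ is invariant under rotations about the $x_3$-axis. If
$\lambda_1\le\frac{4\pi}{3}\lambda_2$, then also $u(x',-x_3)=u(x',x_3)$.
\item $E(u)=\frac13T(u)>0$.
\item $u\in H^s(\R^3)$ for every $s\ge1$.
\item $u(x)+|\nabla u(x)|\le Ce^{-\sqrt\omega\,|x|}$ on $\R^3$, for some $C>0$.
\end{enumerate}
\end{theorem}

For $\lambda_2\ne0$, condition \eqref{eq:hyp} is the hypothesis of
\cite[Theorem 1.1]{AS}. The extra condition in (2) is automatic if
$\lambda_2\ge0$, the sign that occurs in the physical model of \cite{AS}. Thus we
recover that theorem in full for $\lambda_2>0$, and also for $\lambda_2<0$ with
$\lambda_1\le\frac{4\pi}{3}\lambda_2$.

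\emph{We fall short of the statement in \cite{AS} in one respect.} Evenness in
$x_3$ is asserted there also in the sector
\begin{equation}\label{eq:sector}
\lambda_2<0,\qquad \frac{4\pi}{3}\lambda_2<\lambda_1<-\frac{8\pi}{3}\lambda_2,
\end{equation}
where we prove every other assertion but not this one. The argument given for it
in \cite{AS} relies on an inequality that fails throughout \eqref{eq:sector}, see
Remark \ref{rem:steiner}. We know of neither a proof nor a disproof of the
assertion in this sector.

The proof maximizes $-V$ on the unit sphere of a space of rotationally symmetric
$H^1$ functions. Rotational symmetry then needs no rearrangement. With a single
Hilbert norm in the constraint, compactness comes from expanding a square, and
the energy identity from one dilation of the maximizer. The dipolar term enters
only through its Fourier multiplier, so no $L^p$ theory of singular integrals is
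used. Besides the formula for that multiplier, we need only Plancherel's theorem,
the Sobolev and Rellich theorems, and the interior gradient estimate for
Poisson's equation.

\begin{remark}
The individual devices are known. The compactness argument follows Lions
\cite{Li} and Brezis and Lieb \cite{BL}, and the removal of the symmetry
constraint is a case of Palais' principle \cite{Pa}. Anisotropic dilations like
those of Lemma \ref{lem:pos} appear in \cite{BJ,CH}. The first case of Lemma
\ref{lem:even} uses the reflection method of Lopes \cite{Lo}. The closest earlier
work for that step is by Lopes and Mari\c{s} \cite{LM}, who extended the method to
nonlocal functionals, including the Davey--Stewartson energy. The second case
uses the passage from $\widehat u$ to $|\widehat u|$, which underlies the Fourier
rearrangement of Boulenger and Lenzmann \cite{BoL} and Lenzmann and Sok \cite{LS}.
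\end{remark}

Section \ref{sec:pot} establishes two properties of the potential energy. The
variational problem is solved in Section \ref{sec:var}, and Theorem
\ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Properties of the potential energy}\label{sec:pot}

Functions of $x$ are real-valued, $\scalar{\cdot}{\cdot}$ is the scalar product of
$L^2(\R^3)$, and $\widehat f$ is the unitary Fourier transform of $f$. By
\cite[Lemma 2.3]{CMS}, convolution with $K$ is the Fourier multiplier with symbol
$\frac{4\pi}{3}(3\xi_3^2/|\xi|^2-1)$. Hence
$Lf:=-\lambda_1f-\lambda_2K\ast f$ has the symbol
\[
m(\xi)=a-b\,\frac{\xi_3^2}{|\xi|^2},\qquad
a:=\frac{4\pi}{3}\lambda_2-\lambda_1,\quad b:=4\pi\lambda_2.
\]
Condition \eqref{eq:hyp} says that $a>0$ or $a-b>0$. The operator $L$ is
self-adjoint on $L^2$ and bounded on every $H^s$. It commutes with translations
and with rotations about the $x_3$-axis. We set
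\begin{equation}\label{eq:Q}
Q(u):=-2V(u)=\scalar{L(u^2)}{u^2}=\int_{\R^3}m\,|\widehat{u^2}|^2\,d\xi,
\qquad\text{so that}\quad |Q(u)|\le C\|u\|_{L^4}^4.
\end{equation}
We equip $H^1(\R^3)$ with the scalar product and norm
\[
(u,v):=\int_{\R^3}\frac12\nabla u\cdot\nabla v+\omega uv\,dx,\qquad
\|u\|^2:=(u,u).
\]
Let $X\subset H^1(\R^3)$ be the closed subspace of functions invariant under
rotations about the $x_3$-axis.

\begin{lemma}\label{lem:pos}
If \eqref{eq:hyp} holds, then $Q$ takes a positive value on $X$.
\end{lemma}

\begin{proof}
Fix a radial function $0\ne g\in C_0^\infty(\R^3)$ and let $g_t(x)=g(x',tx_3)$ for
$t>0$. A change of variables gives
\begin{equation}\label{eq:gt}
t\,Q(g_t)=\int_{\R^3}\Big(a-b\,\frac{t^2\xi_3^2}{|\xi'|^2+t^2\xi_3^2}\Big)
|\widehat{g^2}|^2\,d\xi.
\end{equation}
This tends to $a\|g\|_{L^4}^4$ as $t\to0$ and to $(a-b)\|g\|_{L^4}^4$ as
$t\to\infty$. One of the two limits is positive.
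\end{proof}

The next lemma replaces Steiner symmetrization.

\begin{lemma}\label{lem:even}
Suppose that $b\ge0$ or $a\ge0$. For every $u\in X$ there is $v\in X$, even in
$x_3$, with $\|v\|=\|u\|$ and $Q(v)\ge Q(u)$.
\end{lemma}

\begin{proof}
Assume first that $b\ge0$. Since $m=a-b+b|\xi'|^2/|\xi|^2$, we have
\begin{equation}\label{eq:dual}
Q(u)=\sup_{\phi\in H^1(\R^3;\R^2)}\int_{\R^3}(a-b)u^4
+2b\,u^2(\partial_1\phi_1+\partial_2\phi_2)-b|\nabla\phi|^2\,dx.
\end{equation}
Indeed, with $\rho=u^2$,
\[
2\,\mathrm{Re}\big(\overline{\widehat\rho}\;i\xi'\cdot\widehat\phi\,\big)
-|\xi|^2|\widehat\phi|^2\le\frac{|\xi'|^2}{|\xi|^2}\,|\widehat\rho|^2,
\]
and the choice $\widehat\phi=-i\xi'\widehat\rho/(|\xi|^2+\varepsilon)$ gives equality
of the integrals in the limit $\varepsilon\downarrow0$.

Translate $u$ along the axis so that each half-space $\{\pm x_3>0\}$ contributes
one half of $\|u\|^2$. Write $f^\pm(x)=f(x',\pm|x_3|)$. Then $u^\pm\in X$ and
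$\|u^\pm\|=\|u\|$. The integrals in \eqref{eq:dual} for $(u^+,\phi^+)$ and
$(u^-,\phi^-)$ add up to twice the integral for $(u,\phi)$. Taking the supremum
over $\phi$ yields $Q(u^+)+Q(u^-)\ge2Q(u)$, so one of $u^\pm$ serves as $v$.

Assume now that $b<0\le a$, so that $m\ge0$. Define $v$ by
$\widehat v=|\widehat u|$. Then $\|v\|=\|u\|$. Since $|\widehat u|$ is real, even and
invariant under rotations about the axis, so is $v$. Hence $v\in X$ and
$v(x',-x_3)=v(-x',-x_3)=v(x',x_3)$. Finally,
\[
|\widehat{u^2}|=(2\pi)^{-3/2}|\widehat u\ast\widehat u|
\le(2\pi)^{-3/2}\,\widehat v\ast\widehat v=\widehat{v^2},
\]
and \eqref{eq:Q} gives $Q(v)\ge Q(u)$.
\end{proof}

\section{The variational problem}\label{sec:var}

From now on we assume \eqref{eq:hyp} and consider
\begin{equation}\label{eq:S}
S:=\sup_{0\ne u\in X}\frac{Q(u)}{\|u\|^4}.
\end{equation}
By Lemma \ref{lem:pos}, \eqref{eq:Q} and Sobolev's inequality, $0<S<\infty$.

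\begin{lemma}\label{lem:EL}
A maximizer $u$ of \eqref{eq:S} with $Q(u)=\|u\|^2$ is a weak solution of
\eqref{eq:u}.
\end{lemma}

\begin{proof}
Differentiating the quotient at $u$ shows that the bounded linear functional
\[
\varphi\mapsto(u,\varphi)-\scalar{L(u^2)}{u\varphi},\qquad\varphi\in H^1(\R^3),
\]
vanishes on $X$. The functional is invariant under rotations about the axis, so
its Riesz representative lies in $X$. Being also orthogonal to $X$, the
representative is zero. This is the weak form of \eqref{eq:u}.
\end{proof}

\begin{proposition}\label{prop:max}
The supremum \eqref{eq:S} is attained.
\end{proposition}

\begin{proof}
Take $u_n\in X$ with $\|u_n\|=1$ and $Q(u_n)\to S$. Tile $\R^3$ by unit cubes $I$.
Sobolev's inequality on each cube gives
\[
Q(u_n)\le C\sum_I\|u_n\|_{L^4(I)}^4\le C'\sup_I\|u_n\|_{L^4(I)}^2.
\]
Hence there are $\delta>0$ and unit balls $B_n$ with $\int_{B_n}u_n^4\ge\delta$ for
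large $n$. Every rotation of $B_n$ about the axis carries the same integral, and
$\|u_n\|_{L^4}$ is bounded. The number of pairwise disjoint rotations of $B_n$ is
therefore bounded, and so is the distance from $B_n$ to the axis. After
translating $u_n$ along the axis, we may assume that all $B_n$ lie in a fixed
ball. By Rellich's theorem, a subsequence converges weakly in $X$ and strongly in
$L^4_{\rm loc}$ to some $u\ne0$.

Put $w_n=u_n-u$ and $\theta=\|u\|^2\in(0,1]$, so that $\|w_n\|^2\to1-\theta$. The
sequence $w_n$ is bounded in $L^4$ and tends to zero in $L^4_{\rm loc}$. Thus
$uw_n\to0$ strongly and $w_n^2\rightharpoonup0$ weakly in $L^2$. Inserting
$u_n^2=u^2+2uw_n+w_n^2$ into \eqref{eq:Q}, we obtain
$Q(u_n)=Q(u)+Q(w_n)+o(1)$. Since $Q(w_n)\le S\|w_n\|^4$, it follows that
\[
S\le Q(u)+S(1-\theta)^2\le S\big(\theta^2+(1-\theta)^2\big).
\]
This forces $\theta=1$, and then $Q(u)=S$.
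\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $u$ be a maximizer given by Proposition \ref{prop:max}. If
$\lambda_1\le\frac{4\pi}{3}\lambda_2$, that is, if $a\ge0$, we may take $u$ even in
$x_3$ by Lemma \ref{lem:even}. Replacing $u$ by $|u|$ preserves its symmetries and
changes neither $Q(u)$ nor $\|u\|$. Multiplying by a positive constant, we arrange
that $Q(u)=\|u\|^2$. By Lemma \ref{lem:EL},
\begin{equation}\label{eq:W}
-\frac12\Delta u+\omega u=Wu,\qquad W:=L(u^2).
\end{equation}
This proves existence, together with (1) and (2).

For (3), write $T=T(u)>0$ and $M=\omega\|u\|_{L^2}^2$. As $m$ is homogeneous of
degree zero, the quotient in \eqref{eq:S} takes the value $t^3Q(u)/(tT+t^3M)^2$ at
$u(\cdot/t)\in X$. This is maximal at $t=1$, so $3(T+M)=2(T+3M)$, that is, $T=3M$.
Hence $Q(u)=T+M=\frac43T$ and $E(u)=T-\frac12Q(u)=\frac13T$.

For (4), we use the embedding $H^{1/2}\subset L^3$ and its dual
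$L^{3/2}\subset H^{-1/2}$. Since $u\in L^2\cap L^6$, both $u^2$ and
$\nabla(u^2)=2u\nabla u$ lie in $L^{3/2}$. Thus $u^2\in H^{1/2}$ and
$W\in H^{1/2}\subset L^3$. It follows that $Wu\in L^2$, and $u\in H^2$ by
\eqref{eq:W}. For $s\ge2$ the space $H^s$ is an algebra, so $u\in H^s$ implies
$Wu\in H^s$ and hence $u\in H^{s+2}$. Induction gives (4). In particular, $u$ and
$W$ are smooth and tend to zero at infinity.

For (5), choose $R>0$ such that $W\le\omega/2$ for $|x|\ge R$. Then choose $C$ such
that $h(x):=Ce^{-\sqrt\omega\,|x|}\ge u(x)$ for $|x|\le R$. For $|x|>R$ we have
\[
\Delta u=2(\omega-W)u\ge\omega u,\qquad
\Delta h=\Big(\omega-\frac{2\sqrt\omega}{|x|}\Big)h\le\omega h,
\]
so $u-h$ has no positive maximum there. As $u-h\to0$ at infinity, $u\le h$
everywhere. Finally, $|\Delta u|\le C'u$ by \eqref{eq:W}, and the interior estimate
\cite[Theorem 3.9]{GT}
\[
|\nabla u(x)|\le C''\sup_{|y-x|\le1}\big(|u(y)|+|\Delta u(y)|\big)
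\]
gives the same decay for $\nabla u$. \qed

\begin{remark}\label{rem:steiner}
The sector \eqref{eq:sector} corresponds to $b<a<0$, where neither case of Lemma
\ref{lem:even} applies. In \cite[Section 4]{AS}, evenness is deduced from
\[
J(u^\#)\le J(u),\qquad J(u):=\frac{\|\nabla u\|_{L^2}^3\|u\|_{L^2}}{Q(u)},
\]
where $u^\#$ is the Steiner symmetrization of $u$ about the plane $x_3=0$. This
inequality is false whenever $b<a<0$, even among functions with $Q>0$.

To see this, take $g$ in Lemma \ref{lem:pos} non-negative and radially
non-increasing. By \eqref{eq:gt}, $tQ(g_t)$ increases strictly from a negative to a
positive limit. It therefore vanishes at some $t_0$, and $Q(g_{2t_0})>0$. Let
\[
u_t(x)=g_{2t}(x',x_3-R)+g_{2t}(x',x_3+R).
\]
Since $Q(u_{t_0})\to2Q(g_{2t_0})$ as $R\to\infty$, we can fix $R$ so that, for $t$ near
$t_0$, the two summands have disjoint supports and $Q(u_t)\ge c>0$. On each line
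parallel to the axis, the superlevel sets of $u_t$ have twice the length of those
of $g_{2t}$. Hence $u_t^\#=g_t$. As $t\downarrow t_0$, the value $J(u_t)$ stays
bounded, whereas $J(u_t^\#)=J(g_t)\to+\infty$.
\end{remark}

\end{document}
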